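\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\CC{{\mathcal{C}}}
\def\CD{{\mathcal{D}}}
\def\FS{{\mathfrak{S}}}
\def\ann{\mathrm{ann}}
\def\coker{\mathrm{coker}}
\def\Hom{\mathrm{Hom}}
\def\Hombar{\underline{\mathrm{Hom}}}
\def\mod{\mathrm{mod}}
\def\modbar{\underline{\mathrm{mod}}}
\def\soc{\mathrm{soc}}

\title[Maximal distinguished abelian subcategories]
{On maximal distinguished abelian subcategories of stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

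\begin{abstract}
Let $A$ be a finite-dimensional selfinjective algebra without projective
simple modules. Linckelmann proved that a distinguished abelian
subcategory of the stable module category of $A$ which contains the
simple modules has no other simple objects, and that there is a maximal
such subcategory. We give a short proof, in which maximality comes from
choosing one left ideal of least dimension. The same argument shows that
the maximal subcategories in question correspond to the maximal
square-zero ideals of $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{Definition}[{\cite[Definition 1.1]{Li}}] \label{distDef}
A full additive subcategory $\CD$ of a triangulated category
$(\CC,\Sigma)$ is a {\it distinguished abelian subcategory} if $\CD$ is
an abelian category and every short exact sequence
$0\to X\to Y\to Z\to 0$ in $\CD$ extends, with the same two morphisms, to
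an exact triangle $X\to Y\to Z\to\Sigma(X)$ in $\CC$.
\end{Definition}

Examples include the hearts of $t$-structures \cite{BBD} and
J{\o}rgensen's proper abelian subcategories \cite{Jo}. The converse
condition, that triangles yield short exact sequences, is studied by
Cummings and Nkansah \cite{CN}.

Linckelmann introduced this notion with a view to the conjecture of
Auslander and Reiten that stable equivalences preserve the number of
nonprojective simple modules. Write $\ell(\CD)$ for the number of
isomorphism classes of simple objects of an abelian category $\CD$, and
$\ell(A)$ for that of simple modules over an algebra $A$. The main
theorem of \cite{Li} locates the number $\ell(A)$ in the stable module
category $\modbar(A)$.

\begin{Theorem}[{\cite[Theorem 1.2]{Li}}] \label{main}
Let $k$ be a field and $A$ a finite-dimensional selfinjective
$k$-algebra with no projective simple module.
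\begin{enumerate}
\item[{\rm (i)}]
Let $\CD$ be a distinguished abelian subcategory of $\modbar(A)$ to which
every simple $A$-module belongs. Up to isomorphism, the simple objects of
$\CD$ are precisely the simple $A$-modules, and $\ell(\CD)=\ell(A)$.
\item[{\rm (ii)}]
There is a distinguished abelian subcategory $\CD$ of $\modbar(A)$ which
is maximal with respect to inclusion and satisfies $\ell(\CD)=\ell(A)$.
\end{enumerate}
\end{Theorem}

The proof of (ii) in \cite{Li} goes through a general theory. One first
decomposes the exact triangles with three terms in a distinguished
abelian subcategory, then deduces that inclusions between such
subcategories are exact, then verifies the axioms for the union of a
chain, and finally applies Zorn's Lemma
\cite[Propositions 6.1, 6.4, 6.5]{Li}. This gives maximal distinguished
abelian subcategories in every essentially small triangulated category.
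For Theorem \ref{main}, none of these four steps is needed. We observe
that a distinguished abelian subcategory containing the simple modules is
closed under submodules and quotients, once projective summands have been
discarded. It is then maximal as soon as it contains a cyclic module of
the largest possible dimension.

This argument also identifies the maximal subcategories. For an ideal $I$
of $A$, let $r(I)$ and $l(I)$ be its right and left annihilators, and let
$\CD_I$ be the full subcategory of objects of $\modbar(A)$ isomorphic to
an $A/I$-module.

\begin{Theorem} \label{classification}
Let $A$ be as in Theorem \ref{main}, with radical $J(A)$.
\begin{enumerate}
\item[{\rm (i)}]
The map $I\mapsto\CD_I$ is an inclusion reversing bijection from the
ideals $I$ with $r(I)\subseteq I\subseteq J(A)$ to the distinguished
abelian subcategories of $\modbar(A)$ which are closed under isomorphisms
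and contain the simple $A$-modules. For each such $I$, the canonical
functor $\mod(A/I)\to\CD_I$ is an equivalence.
\item[{\rm (ii)}]
The maximal distinguished abelian subcategories of $\modbar(A)$
containing the simple $A$-modules are precisely the categories
$\CD_{l(N)}$, where $N$ is maximal among the ideals of $A$ of square
zero.
\end{enumerate}
\end{Theorem}

The fact that these ideals yield distinguished abelian subcategories is
\cite[Theorem 3.1]{Li}. The new assertion is that there are no others. A
converse in the same direction, for subcategories assumed to be given by
tensoring with a bimodule, is \cite[Theorem 3.11]{Li}.

Section \ref{proofSection} is the entire proof of Theorem \ref{main}. It
uses no result of \cite{Li} and nothing from the later sections. Theorem
\ref{classification} is proved in Section \ref{idealSection}, and Section
\ref{exampleSection} contains an example and a consequence for extension
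closure.

\begin{Remark} \label{creditRemark}
Lemma \ref{simpleLemma} below is standard. Testing monomorphisms against
simple modules is the idea of Linckelmann's proof of statement (i)
\cite[Theorem 3.8]{Li}, and Lemma \ref{monoLemma} extends his argument to
arbitrary morphisms. The semisimple subcategory from which we start is
also his. The description by ideals of subcategories of a module category
closed under subquotients and sums is classical; cf.\ \cite{Ga}. The
closest precedent known to us for the proof of (ii) is in work of Han and
He \cite[Lemma 3.1, Propositions 3.2 and 4.1]{HH}. For an exact abelian
subcategory of $\mod(A)$ containing the simple modules, they prove
closure under subquotients, use quotients of projective modules of
maximal length, and obtain a quotient algebra. Our point is that this
reasoning applies to distinguished abelian subcategories of $\modbar(A)$,
which are not given as subcategories of $\mod(A)$. Throughout, numbering
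and comparisons refer to the arXiv version of \cite{Li}.
\end{Remark}

\begin{Notation} \label{notation}
From now on $A$ is as in Theorem \ref{main}. Modules are finitely
generated left modules, and ideals are two-sided unless called left
ideals. We write $\Hombar_A(X,Y)$ for the morphism space in $\modbar(A)$,
that is, $\Hom_A(X,Y)$ modulo the maps factoring through a projective
module, and $\underline{f}$ for the class of a homomorphism $f$. By
\cite[Chapter I]{Ha}, the category $\modbar(A)$ is triangulated, and a
short exact sequence of modules $0\to X\to Y\to Z\to 0$ induces an exact
triangle $X\to Y\to Z\to\Sigma(X)$. Recall that in any exact triangle,
the morphism $X\to Y$ determines $Z$, and the morphism $Y\to Z$
determines $X$, up to isomorphism.

A module is {\it projective-free} if it has no nonzero projective direct
summand. Since projective and injective modules coincide, projective
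submodules and projective quotients split off. Hence submodules and
quotients of projective-free modules are projective-free, and by the
Krull--Schmidt Theorem so are their finite direct sums. Simple modules
are projective-free by hypothesis. Every object of $\modbar(A)$ is
isomorphic to a projective-free module, and a nonzero projective-free
module is nonzero in $\modbar(A)$.

Closing a distinguished abelian subcategory under isomorphisms gives an
equivalent category, which is again distinguished because exact triangles
are closed under isomorphisms. We denote by $\FS$ the collection of
distinguished abelian subcategories of $\modbar(A)$ which are closed
under isomorphisms and contain all simple $A$-modules.
\end{Notation}

\section{Submodules and quotients in distinguished abelian subcategories}
\label{proofSection}

We prove Theorem \ref{main} by comparing a category in $\FS$ with
$\mod(A)$, in three lemmas.

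\begin{Lemma} \label{simpleLemma}
If $S$ is a simple module and $X$ is projective-free, then
$\Hombar_A(S,X)=\Hom_A(S,X)$ and $\Hombar_A(X,S)=\Hom_A(X,S)$.
\end{Lemma}

\begin{proof}
A nonzero map $S\to X$ factoring through a projective, hence injective,
module extends to the injective envelope $E$ of $S$. The extension is
injective, as $S$ is essential in $E$. Thus $X$ has the nonzero
projective submodule $E$, a contradiction. Dually, a nonzero map $X\to S$
factoring through a projective module lifts to a surjection from $X$ onto
the projective cover of $S$, which is again impossible.
\end{proof}

\begin{Lemma} \label{monoLemma}
Let $\CD\in\FS$, and let $f:X\to Y$ be a homomorphism between
projective-free modules in $\CD$. Then $\underline{f}$ is a monomorphism
in $\CD$ if and only if $f$ is injective, and an epimorphism in $\CD$ if
and only if $f$ is surjective.
\end{Lemma}

\begin{proof}
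Let $K$ be a kernel of $\underline{f}$ in $\CD$, chosen projective-free.
Every simple module $S$ lies in $\CD$, so the sequence
$$0\to\Hombar_A(S,K)\to\Hombar_A(S,X)\to\Hombar_A(S,Y)$$
is exact. By Lemma \ref{simpleLemma} we may omit the underlines, and we
obtain $\Hom_A(S,K)\cong\Hom_A(S,\ker(f))$. Since a nonzero module has a
simple submodule, $K=0$ if and only if $\ker(f)=0$. Dually, a
projective-free cokernel $C$ of $\underline{f}$ in $\CD$ satisfies
$\Hom_A(C,S)\cong\Hom_A(\coker(f),S)$ for all simple $S$, so $C=0$ if and
only if $\coker(f)=0$.
\end{proof}

\begin{Lemma} \label{closedLemma}
Let $\CD\in\FS$, and let $X$ be a projective-free module in $\CD$. Then
all submodules and quotients of $X$ belong to $\CD$.
\end{Lemma}

\begin{proof}
By induction on $\dim_k(X)$, it suffices to treat $X/S$ for a simple
submodule $S$, and $M$ for a maximal submodule $M$. By Lemma
\ref{monoLemma}, the inclusion $S\to X$ is a monomorphism in $\CD$. Let
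$C$ be its cokernel in $\CD$. The short exact sequences
$0\to S\to X\to C\to 0$ in $\CD$ and $0\to S\to X\to X/S\to 0$ in
$\mod(A)$ induce exact triangles with the same first morphism. Hence
$X/S\cong C$ in $\modbar(A)$, and $X/S$ belongs to $\CD$. Dually, the map
from $X$ to the simple module $X/M$ is an epimorphism in $\CD$. Comparing
the two triangles with this second morphism shows that its kernel in
$\CD$ is isomorphic to $M$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{main}}]
(i) We may assume that $\CD\in\FS$. Let $S$ be a simple module. By Lemma
\ref{monoLemma}, a nonzero subobject of $S$ in $\CD$ is represented by an
injective homomorphism from a nonzero module to $S$, hence by an
isomorphism. So $S$ is simple in $\CD$. Conversely, let $X$ be a simple
object of $\CD$, chosen projective-free, and let $S$ be a simple
submodule of $X$. By Lemma \ref{monoLemma} the inclusion $S\to X$ is a
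nonzero monomorphism in $\CD$, hence an isomorphism in $\CD$.
Nonisomorphic simple modules remain nonisomorphic in $\CD$, as there is
no nonzero homomorphism between them. Thus $\ell(\CD)=\ell(A)$.

\smallskip
(ii) By Lemma \ref{simpleLemma}, the semisimple modules form a full
subcategory of $\modbar(A)$ isomorphic to $\mod(A/J(A))$. It is abelian,
and its short exact sequences are short exact sequences of modules, so
its closure under isomorphisms lies in $\FS$. Hence there is a left ideal
$I$, for instance $J(A)$, such that
\begin{equation}\tag{$*$}
A/I \text{ is projective-free and belongs to some }\CD\in\FS .
\end{equation}
Choose a left ideal $I$ of least dimension satisfying $(*)$, and fix a
corresponding $\CD$. We have $\ell(\CD)=\ell(A)$ by (i), and we claim
that $\CD$ is maximal.

Let $\CD'$ be a distinguished abelian subcategory containing $\CD$. After
closing it under isomorphisms we have $\CD'\in\FS$. Let $Y$ be a
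projective-free module in $\CD'$, and let $y\in Y$. The homomorphism
$$A\to A/I\oplus Y,\qquad a\mapsto (a+I,\ ay)$$
has kernel $I\cap\ann(y)$. Its image is projective-free and lies in
$\CD'$ by Lemma \ref{closedLemma}. So $I\cap\ann(y)$ satisfies $(*)$, and
the choice of $I$ forces $Iy=0$. As this holds for all $y\in Y$, the
module $Y$ is a quotient of $(A/I)^n$ for some $n$. By Lemma
\ref{closedLemma} again, $Y$ belongs to $\CD$. Hence $\CD'=\CD$.
\end{proof}

\section{Distinguished abelian subcategories and square-zero ideals}
\label{idealSection}

For Theorem \ref{classification} we need the following criterion of
Linckelmann \cite[Theorems 1.3 (i) and 3.1]{Li}. We give a direct proof,
which does not use the hypothesis on simple modules.

\begin{Lemma} \label{idealLemma}
Let $I$ be a proper ideal of $A$. The canonical functor
$\mod(A/I)\to\modbar(A)$ is faithful if and only if $r(I)\subseteq I$. In
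that case it embeds $\mod(A/I)$ as a distinguished abelian subcategory.
\end{Lemma}

\begin{proof}
Suppose that $r(I)\subseteq I$. A homomorphism $U\to V$ of $A/I$-modules
which factors through a projective $A$-module factors through a free
$A$-module $F$. The image of $U$ in $F$ lies in $r(I)F\subseteq IF$, and
$IF$ is sent to zero in $V$. So the functor is faithful. It is also full
and takes short exact sequences to exact triangles, which gives the last
assertion. Conversely, if $x\in r(I)\smallsetminus I$, then
$a+I\mapsto ax+I$ is a nonzero endomorphism of $A/I$ factoring through
$A$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{classification}}]
(i) Let $r(I)\subseteq I\subseteq J(A)$. By Lemma \ref{idealLemma} we
have $\CD_I\in\FS$, the functor $\mod(A/I)\to\CD_I$ is an equivalence,
and no nonzero $A/I$-module is projective over $A$. Thus $A/I$-modules
are projective-free. By Lemma \ref{monoLemma}, projective-free modules
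which are isomorphic in $\CD_I$ are isomorphic as modules. So the
projective-free modules in $\CD_I$ are exactly the $A/I$-modules, and $I$
is their annihilator. For two such ideals it follows that
$\CD_I\subseteq\CD_{I'}$ if and only if $I'\subseteq I$.

It remains to show that every $\CD\in\FS$ arises in this way. Choose a
left ideal $I$ of least dimension such that $A/I$ is projective-free and
belongs to this particular $\CD$. The last paragraph of the proof of
Theorem \ref{main}, with $\CD'=\CD$, shows that $I$ annihilates every
projective-free module in $\CD$. Applied to $A/I$ and to the simple
modules, this shows that $I$ is a two-sided ideal contained in $J(A)$.
All $A/I$-modules are projective-free and lie in $\CD$ by Lemma
\ref{closedLemma}, so $\CD=\CD_I$. Finally, factor a nonzero homomorphism
of $A/I$-modules through its image. By Lemma \ref{monoLemma} it becomes,
in $\CD$, an epimorphism onto a nonzero object followed by a
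monomorphism, so it is nonzero in $\CD$. Lemma \ref{idealLemma} now gives
$r(I)\subseteq I$.

\smallskip
(ii) We use Nakayama's theorem that, for a selfinjective algebra, $r$ and
$l$ are mutually inverse inclusion reversing bijections on the set of
ideals, and $r(J(A))=l(J(A))=\soc(A)$; see
\cite[Chapter IV, Section 6]{SY}. Put $N=r(I)$, so that $I=l(N)$. Then
$r(I)\subseteq I$ means $N^2=0$, and $I\subseteq J(A)$ means
$\soc(A)\subseteq N$. By (i), the poset $\FS$ is therefore isomorphic to
the poset of square-zero ideals containing $\soc(A)$.

We have $\soc(A)\subseteq J(A)$, since a simple left ideal outside $J(A)$
would be projective. Any square-zero ideal $N$ lies in $J(A)$ as well, so
$(N+\soc(A))^2=0$. Thus every maximal square-zero ideal contains
$\soc(A)$, and these ideals correspond to the maximal members of $\FS$.
The latter are the maximal distinguished abelian subcategories containing
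the simple modules, since the closure under isomorphisms of any
distinguished abelian subcategory containing the simple modules lies in
$\FS$.
\end{proof}

\section{An example and further remarks} \label{exampleSection}

\begin{Example}
Let $A=k[x]/(x^n)$ with $n\geq 2$. The largest square-zero ideal is
$(x^{\lceil n/2\rceil})$, and its annihilator is
$(x^{\lfloor n/2\rfloor})$. So exactly one maximal distinguished abelian
subcategory of $\modbar(A)$ contains the simple module. Its
indecomposable objects are the uniserial modules of length at most $n/2$.
\end{Example}

A subcategory $\CD\in\FS$ is {\it extension closed} if it contains $V$
for every exact triangle $U\to V\to W\to\Sigma(U)$ with $U$ and $W$ in
$\CD$.

\begin{Corollary} \label{extCor}
A category $\CD\in\FS$ is extension closed if and only if $J(A)^2=0$.
\end{Corollary}

\begin{proof}
Every module is an iterated extension of simple modules, so $\CD$ is
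extension closed if and only if $\CD=\modbar(A)$. Suppose that this
holds, and write $\CD=\CD_I$ as in Theorem \ref{classification}.
Monomorphisms in a triangulated category split, so $A/I$ is semisimple
and $I=J(A)$. The module $J(A)$ is projective-free, since it contains no
nonzero direct summand of $A$. It is therefore annihilated by $I=J(A)$.

Conversely, suppose that $J(A)^2=0$, so that $J(A)$ is a semisimple
module. For $X$ projective-free and $x\in X$, the map $J(A)\to X$,
$a\mapsto ax$, factors through $A$ and hence is zero by Lemma
\ref{simpleLemma}. So $X$ is semisimple and belongs to $\CD$.
\end{proof}

\begin{Remark}
For $r(I)\subseteq I\subseteq J(A)$ with $A/I$ selfinjective, it is
stated in \cite[Theorem 1.3 (ii)]{Li} that $\CD_I$ is not extension
closed. By Corollary \ref{extCor}, selfinjectivity of $A/I$ is not
needed, but the case $J(A)^2=0$ has to be excluded. For instance, if
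$A=k[x]/(x^2)$ and $I=(x)$, then $\CD_I=\modbar(A)$.
\end{Remark}

\end{document}
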